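\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\x}{\mathbf{x}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the exponential decay\\ of Brown--Ravenhall eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Morozov's theorem that an eigenfunction of a multiparticle
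Brown--Ravenhall operator in any fixed symmetry sector decays exponentially if its
eigenvalue lies below the essential spectrum of that sector. One application of the
maximum modulus principle replaces the term by term estimates of the nonlocal errors.
The rate obtained is proportional to the square root of the distance to the essential
spectrum, as Morozov conjectured.
\end{abstract}

\section{Introduction}

In the model of Brown and Ravenhall \cite{BR}, relativistic particles move in a Coulomb
field and each of them is confined to the positive spectral subspace of its free Dirac
operator. Up to a critical nuclear charge the Hamiltonian is bounded below
\cite{EPS, BE}, and its essential spectrum is a half-line starting at the lowest
two--cluster threshold \cite{M08}. The projectors that make the model stable also make
it nonlocal, and this is the obstacle to proving that its bound states are localized.

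For Schr\"odinger operators, exponential decay is classically obtained by analytic
continuation in the exponent of a weight \cite{CT} or by weighted energy estimates
\cite{Agmon}. A symmetry preserving version of the second method for the kinetic energy
$\sqrt{1-\Delta}$ is given in \cite{BHHV}.

For the one--particle Brown--Ravenhall operator, decay was proved by Bach and Matte
\cite{BM} and, with a better rate, by Matte and Stockmeyer \cite{MS09}. Many--electron
operators whose projectors contain the nuclear potential are treated in \cite{MS10}, and
one--electron models with a quantized field in \cite{KM}. The theorem for $N$ particles
with arbitrary permutation and rotation--reflection symmetry is due to Morozov
\cite{M09}. His proof estimates four error terms separately. It uses the Bessel function
kernel of the projector, singular integral bounds for commutators from $L_2$ to $H^1$,
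and a local Sobolev estimate. The rate it gives is linear in the distance from the
eigenvalue to the essential spectrum, and a square root law is conjectured there.

We prove this theorem, with the conjectured rate, from the following observation. Let
$\Lambda$ be the projector, $A$ the unprojected Hamiltonian, $\phi$ an eigenfunction
with eigenvalue $\lambda$, and $f$ a bounded weight. The entire function
\[
z\mapsto\big\langle\Lambda\rme^{(a+\bar z)f}\phi,\,(A-\lambda)\Lambda\rme^{(a-z)f}\phi\big\rangle
\]
vanishes at both $z=a$ and $z=-a$, by the eigenvalue equation. Its value at $0$ is
therefore of relative order $a^2$. In other words, $\Lambda\rme^{af}\phi$ has energy at
most $\lambda+Ca^2$. A state with energy below the threshold cannot escape to infinity,
and this bounds $\rme^{af}\phi$ uniformly in $f$.

We have not found this use of the two zeros in the literature. The remaining ideas are
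known. Complex exponents go back to \cite{CT} and bounded weights to \cite{Agmon}. That
the real part of a conjugated Hamiltonian changes only at second order is familiar; see
\cite{KM} for nonlocal operators. Weighting one particle at a time, and comparing with
the system from which that particle is removed, is the strategy of \cite{M09}. Our one
technical lemma is a simple form of a resolvent estimate from \cite[Section~3]{MS09},
and we prove it in full. Apart from textbook facts we quote only Kato's inequality and
the semiboundedness theorem of \cite{BE}, both of which already enter the definition of
the operator.

Section~\ref{s:model} describes the operator and states Theorem~\ref{t:main}.
Section~\ref{s:prop} lists what we use about the potentials. The theorem is proved in
Section~\ref{s:proof}, and the technical lemma in Section~\ref{s:lemma}.

\section{The operator and the main result}\label{s:model}

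The setting is that of \cite{M09}. There are $N$ particles with masses $m_n>0$,
positions $\X=(\x_1,\dots,\x_N)$, and charges $e_n$ of one sign. In
$L_2(\R^{3N},\mathbb C^{4^N})$, with scalar product antilinear in the first argument, let
\[
D_n:=-i\al_n\cdot\nabla_n+\beta_nm_n,\qquad
\Lambda_n:=\mathbf 1_{(0,\infty)}(D_n),\qquad
\Lambda:=\Lambda_1\cdots\Lambda_N .
\]
Here $\al_n,\beta_n$ are the Dirac matrices of the $n$th particle, so that
$|D_n|=(-\Delta_n+m_n^2)^{1/2}$. Nuclei of charges $z_k$ sit at distinct points
$\mathbf r_1,\dots,\mathbf r_K$, and
\[
A:=\sum_n(D_n+V_n)+\sum_{n<j}U_{nj},\qquad
V_n:=\sum_k\frac{e_nz_k}{|\x_n-\mathbf r_k|},\qquad
U_{nj}:=\frac{e_ne_j}{|\x_n-\x_j|}.
\]
The charges are subcritical:
\begin{equation}\label{subcrit}
e_nz_k>-\gamma_c\quad\text{for all }n,k,\qquad \gamma_c:=\frac{2}{\pi/2+2/\pi}.
\end{equation}
We equip $\Q:=H^{1/2}(\R^{3N},\mathbb C^{4^N})$ with the norm
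\[
\|\psi\|_+^2:=\sum_n\big\||D_n|^{1/2}\psi\big\|^2 .
\]
This norm dominates a multiple of the $L_2$ norm $\|\cdot\|$, and each $\Lambda_n$ is a
contraction for it. The Brown--Ravenhall operator $\cH_N$ is the selfadjoint operator in
$\fH_N:=\Lambda L_2$ with form $\langle\psi,A\psi\rangle$ on $\Lambda\Q$. This form is
closed and bounded below, see Section~\ref{s:prop}.

Orthogonal transformations of $\R^3$ act on one--particle spinors by unitary operators
that commute with the free Dirac operator and with radial functions
(\cite[Chapter~2]{Thaller}; as usual, one passes to the double cover). Let $\Gamma$ be
the compact group of those transformations whose simultaneous action on all particles
commutes with the potentials. Let $\Pi$ be the group of permutations of identical
particles. For irreducible representations $T$ of $\Gamma$ and $E$ of $\Pi$, the
functions of type $(T,E)$ form a subspace $\fH_N^{T,E}\subset\fH_N$ which reduces
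$\cH_N$. The part of $\cH_N$ in it is denoted by $\cH_N^{T,E}$.

To define the threshold, let $Z=(Z_1,Z_2)$ be a partition of $\{1,\dots,N\}$ with
$Z_2\neq\varnothing$. Let $\cH_{Z,j}$, acting in $\fH_{Z,j}$, be the Brown--Ravenhall
operator of the particles in $Z_j$, with the potentials $V_n$ deleted if $j=2$. If
$Z_1=\varnothing$, put $\fH_{Z,1}=\mathbb C$ and $\cH_{Z,1}=0$. Decomposing each cluster
under $\Gamma$ and under its own permutations of identical particles gives
\begin{equation}\label{decomp}
\fH_N=\bigoplus_{T_1,E_1,T_2,E_2}\fH_{Z,1}^{T_1,E_1}\otimes\fH_{Z,2}^{T_2,E_2}.
\end{equation}
Let $\fK_Z$ be the sum of those summands that are not orthogonal to $\fH_N^{T,E}$. Then
$\fH_N^{T,E}\subset\fK_Z$, and we set
\begin{equation}\label{kappa}
\varkappa(T,E):=\min_Z\ \inf\Spec\big((\cH_{Z,1}+\cH_{Z,2})|_{\fK_Z}\big).
\end{equation}
This is the threshold of \cite{M09}. By \cite[Theorem~6]{M08} it is the bottom of the
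essential spectrum of $\cH_N^{T,E}$, but we shall not use that fact.

\begin{theorem}\label{t:main}
Let $\fH_N^{T,E}\neq\{0\}$. There is $c_0>0$, depending only on the system and on
$(T,E)$, such that if $\cH_N^{T,E}\phi=\lambda\phi$ and $\lambda<\varkappa(T,E)$, then
\begin{equation}\label{decay}
\int_{\R^{3N}}\rme^{2s|\X|}|\phi(\X)|^2\,\rmd\X<\infty
\end{equation}
for all $s\leqslant c_0\sqrt{\varkappa(T,E)-\lambda}$. In particular, there is $S>0$,
independent of $\lambda$ and $\phi$, such that \eqref{decay} holds for
\[
s=\min\Big\{\frac1{2\sqrt N},\ \big(\varkappa(T,E)-\lambda\big)S\Big\}.
\]
\end{theorem}

The second assertion is the main theorem of \cite{M09}. The first is the conjecture
stated after it.

\section{Three properties of the model}\label{s:prop}

\begin{property}\label{p:bounded}
The forms of $V_n$ and $U_{nj}$, and hence that of $A$, are bounded on $\Q$.
\end{property}
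\begin{proof}
Apply Kato's inequality $|\x-\mathbf r|^{-1}\leqslant\frac\pi2\sqrt{-\Delta_{\x}}$,
valid in $L_2(\R^3)$ for every $\mathbf r$ \cite{Kato, Herbst}.
\end{proof}

\begin{property}\label{p:sign}
$U_{nj}\geqslant0$, and $V_n(\x)\to0$ as $|\x|\to\infty$.
\end{property}
\noindent Both statements are clear from the definitions.

\begin{property}\label{p:coercive}
There are $c,C>0$ such that
\[
\langle\psi,A\psi\rangle\geqslant c\|\psi\|_+^2-C\|\psi\|^2,\qquad\psi\in\Lambda\Q .
\]
The corresponding inequality holds for every cluster operator $\cH_{Z,j}$.
\end{property}
\begin{proof}
Balinsky and Evans \cite{BE} proved that the one--particle form of
$D_n-\gamma_c\sum_k|\x_n-\mathbf r_k|^{-1}$ is bounded below on
$\Lambda_nH^{1/2}(\R^3,\mathbb C^4)$. By \eqref{subcrit} there is $\tau\in(0,1)$ with
$e_nz_k\geqslant-\tau\gamma_c$ for all $n,k$. Hence
$D_n+V_n\geqslant(1-\tau)|D_n|-C$ on the range of $\Lambda_n$. Sum over the particles
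and drop $U_{nj}\geqslant0$.
\end{proof}

\begin{remark}
The proof below uses the potentials only through these three properties. It therefore
also covers the hermitian matrix--valued potentials admitted in \cite[Section~3]{M09}.
\end{remark}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Put $\varkappa:=\varkappa(T,E)$ and $\delta:=\varkappa-\lambda$. Then
\[
0<\delta\leqslant\delta_0:=\varkappa-\inf\Spec\cH_N<\infty ,
\]
so $\lambda$ ranges over a bounded interval. The constants $C$, $C_1$ and $a_0$ below
depend only on the system and on $(T,E)$, and $C$ may change from line to line. Since
$\fH_N^{T,E}$ reduces $\cH_N$, we have $\phi\in\Lambda\Q$ and
\begin{equation}\label{eigen}
\langle\psi,(A-\lambda)\phi\rangle=0\qquad\text{for all }\psi\in\Lambda\Q .
\end{equation}

By a \emph{weight} we mean a function $f(\X)=\sum_nf_n(\x_n)$, where each $f_n$ is real,
bounded and Lipschitz, with $|\nabla f_n|\leqslant1$. Multiplication by $f$ is bounded in
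$L_2$ and in $H^1$, hence in $\Q$. Thus $\rme^{zf}$ is an entire function of $z$ with
values in the bounded operators on $\Q$. The Leibniz rule and the density of $H^1$ in
$\Q$ give
\begin{equation}\label{leibniz}
\langle\rme^{\bar zf}\chi,A\rme^{-zf}\psi\rangle=\langle\chi,(A+zB)\psi\rangle,
\qquad\chi,\psi\in\Q,
\end{equation}
where $B:=i\sum_n\al_n\cdot\nabla f_n$ has norm at most $N$. Put
\[
\Lambda(z):=\rme^{zf}\Lambda\rme^{-zf},\qquad r:=\tfrac12\min_nm_n .
\]

\begin{lemma}\label{l:proj}
For every weight $f$, all $z\in\mathbb C$ with $|z|\leqslant r$, and all $\psi\in\Q$,
\[
\big\|(\Lambda(z)-\Lambda)\psi\big\|_+\leqslant C|z|\,\|\psi\|_+ .
\]
\end{lemma}
\noindent The proof is in Section~\ref{s:lemma}. The next lemma is the main step. For
$a>0$ we write
\[
u:=\rme^{af}\phi\in\Q,\qquad v:=\Lambda u .
\]

\begin{lemma}\label{l:energy}
There is $a_0>0$ such that for every weight $f$ and all $a\in(0,a_0]$
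\begin{equation}\label{key}
\langle v,Av\rangle\leqslant(\lambda+Ca^2)\|v\|^2,\qquad
\|u-v\|_+\leqslant Ca\|v\|,\qquad \|u\|\leqslant C\|v\| .
\end{equation}
\end{lemma}
\begin{proof}
Let $a\leqslant r/2$, and consider the entire function
\[
\theta(z):=\big\langle\Lambda\rme^{\bar zf}u,\,(A-\lambda)\Lambda\rme^{-zf}u\big\rangle .
\]
We have $\Lambda\rme^{-af}u=\phi$. So $\theta(a)=0$ by \eqref{eigen}, and
$\theta(-a)=\overline{\theta(a)}=0$. By \eqref{leibniz},
\[
\theta(z)=\big\langle\Lambda(-\bar z)u,\,(A-\lambda+zB)\Lambda(z)u\big\rangle .
\]
Lemma~\ref{l:proj} and Property~\ref{p:bounded} now show that
$|\theta(z)|\leqslant C\|u\|_+^2$ for $|z|=r$. The maximum modulus principle, applied to
the entire function $\theta(z)/(z^2-a^2)$, gives
\begin{equation}\label{max}
\langle v,(A-\lambda)v\rangle=\theta(0)
\leqslant\frac{a^2}{r^2-a^2}\max_{|z|=r}|\theta(z)|\leqslant Ca^2\|u\|_+^2 .
\end{equation}
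Moreover $\Lambda(a)u=u$, so by Lemma~\ref{l:proj}
\begin{equation}\label{diff}
\|u-v\|_+=\big\|(\Lambda(a)-\Lambda)u\big\|_+\leqslant Ca\|u\|_+ .
\end{equation}
For small $a_0$, \eqref{diff} implies $\|u\|_+\leqslant2\|v\|_+$. Then
Property~\ref{p:coercive} and \eqref{max} yield
\[
\|u\|_+^2\leqslant4\|v\|_+^2\leqslant C\|v\|^2+Ca^2\|u\|_+^2 .
\]
Decreasing $a_0$ once more, we get $\|u\|_+\leqslant C\|v\|$. Together with \eqref{max}
and \eqref{diff} this proves \eqref{key}.
\end{proof}

\begin{lemma}\label{l:threshold}
If the weight $f$ depends only on $|\x_1|$, then
\[
\langle v,Av\rangle\geqslant\varkappa\|v\|^2+\langle v,V_1v\rangle .
\]
\end{lemma}
\begin{proof}
Take $Z=(\{2,\dots,N\},\{1\})$. The projectors $\Lambda_2,\dots,\Lambda_N$ commute with
$f$ and fix $\phi$, so $v=\Lambda_1\rme^{af}\phi$. The operator $\Lambda_1\rme^{af}$ acts
only on the one--particle factor $\fH_{Z,2}$, and it commutes there with $\Gamma$. Hence
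it preserves every summand in \eqref{decomp}. As $\phi\in\fK_Z$, also $v\in\fK_Z$. On
$\Lambda\Q$ the form of $\cH_{Z,1}+\cH_{Z,2}$ is that of $A-V_1-\sum_{j>1}U_{1j}$. The
claim follows from \eqref{kappa} and $U_{1j}\geqslant0$.
\end{proof}

We can now prove the theorem. By Property~\ref{p:sign}, choose $R$ such that
$|V_1|\leqslant\min\{1,\delta/4\}$ for $|\x_1|>R$. For $L\geqslant R$ and
$a\in(0,a_0]$ take
\[
f:=\min\{|\x_1|,L\},\qquad u_R:=\rme^{a\min\{|\x_1|,R\}}\phi\in\Q .
\]
Lemmata~\ref{l:energy} and~\ref{l:threshold} give
\begin{equation}\label{almost}
(\delta-Ca^2)\|v\|^2\leqslant|\langle v,V_1v\rangle| .
\end{equation}
The potential $V_1\mathbf 1_{\{|\x_1|\leqslant R\}}$ differs from $V_1$ by at most $1$, so
its form is bounded on $\Q$ with a constant independent of $R$. On its support $u=u_R$,
that is, $v=u_R-(u-v)$. Therefore, by \eqref{key},
\[
|\langle v,V_1v\rangle|
\leqslant\frac\delta4\|v\|^2+C\big\|u_R-(u-v)\big\|_+^2
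\leqslant\Big(\frac\delta4+Ca^2\Big)\|v\|^2+C\|u_R\|_+^2 .
\]
Inserting this into \eqref{almost}, we obtain
\[
\Big(\frac{3\delta}4-C_1a^2\Big)\|v\|^2\leqslant C\|u_R\|_+^2 .
\]
Choose $a:=c_1\sqrt\delta$ with $c_1:=\min\{a_0\delta_0^{-1/2},(4C_1)^{-1/2}\}$. Then
$a\leqslant a_0$ and $C_1a^2\leqslant\delta/4$, so
\[
\big\|\rme^{a\min\{|\x_1|,L\}}\phi\big\|^2=\|u\|^2
\leqslant C\|v\|^2\leqslant C\delta^{-1}\|u_R\|_+^2 .
\]
The right side does not depend on $L$. By monotone convergence,
$\rme^{a|\x_1|}\phi\in L_2$.

The same argument applies to each of the $N$ particles, and we take for $c_1$ the least
of the $N$ constants. Since
\[
\rme^{2a|\X|/\sqrt N}\leqslant\max_n\rme^{2a|\x_n|}\leqslant\sum_n\rme^{2a|\x_n|},
\]
the first assertion holds with $c_0:=c_1/\sqrt N$. The second follows with
$S:=c_0\delta_0^{-1/2}$, because $\delta S\leqslant c_0\sqrt\delta$. \qed

\begin{remark}
One may instead read the hypothesis as $\lambda<\Sigma$, where $\Sigma<\infty$ is the
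bottom of the essential spectrum of $\cH_N^{T,E}$. Then Lemma~\ref{l:energy} alone
suffices, with $\Sigma$ in place of $\varkappa$, so \cite{M08} is not needed on this
reading either. Take $f=\sum_n\min\{|\x_n|,L\}$. This weight is invariant under $\Gamma$
and $\Pi$, so $v\in\fH_N^{T,E}$. Suppose that $\|u\|\to\infty$ as $L\to\infty$. On any
fixed ball $u$ is independent of $L$ for large $L$. Hence $u/\|u\|\to0$ weakly, and by
\eqref{key} so does $v/\|v\|$. The spectral projectors of $\cH_N^{T,E}$ for
$(-\infty,\mu]$, $\mu<\Sigma$, have finite rank, and therefore
$\liminf\langle v,Av\rangle/\|v\|^2\geqslant\Sigma$. This contradicts \eqref{key} if
$Ca^2<\Sigma-\lambda$. Thus $\rme^{a|\X|}\phi\in L_2$ for all such $a\leqslant a_0$.
\end{remark}

\section{Proof of Lemma~\ref{l:proj}}\label{s:lemma}

Fix $n$, and write $D:=D_n$, $m:=m_n$ and $b:=i\al_n\cdot\nabla f_n$, so that
$\|b\|\leqslant1$. Multiplication by $\rme^{\pm zf_n}$ preserves the domain of $D$, and
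$\rme^{zf_n}D\rme^{-zf_n}=D+zb$. Since $|D|\geqslant m$ and $|z|\leqslant m/2$, the
spectral theorem and a Neumann series give, for $t\in\R$,
\begin{equation}\label{res}
\big\||D|^{1/2}(D+it)^{-1}\big\|\leqslant(m^2+t^2)^{-1/4},\qquad
\big\|(D+zb+it)^{-1}\big\|\leqslant2(m^2+t^2)^{-1/2}.
\end{equation}
Again by the spectral theorem, we have the strong limit
\[
\Lambda_n=\frac12+\lim_{\rho\to\infty}\frac1{2\pi}\int_{-\rho}^{\rho}(D+it)^{-1}\,\rmd t .
\]
Conjugating this formula and using the resolvent identity, we find
\[
K_n:=\rme^{zf_n}\Lambda_n\rme^{-zf_n}-\Lambda_n
=-\frac z{2\pi}\int_\R(D+it)^{-1}\,b\,(D+zb+it)^{-1}\,\rmd t .
\]
By \eqref{res},
\[
\sqrt m\,\|K_n\|\leqslant\big\||D|^{1/2}K_n\big\|
\leqslant\frac{|z|}\pi\int_\R\frac{\rmd t}{(m^2+t^2)^{3/4}}=C|z| .
\]
The operator $K_n$ acts only on the $n$th particle, so it commutes with $|D_j|^{1/2}$ for
$j\neq n$. Hence $\|K_n\psi\|_+\leqslant C|z|\|\psi\|_+$. Finally,
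$\Lambda(z)=\prod_n(\Lambda_n+K_n)$. When the product is expanded, every term other than
$\Lambda$ contains at least one factor $K_n$, and the lemma follows. \qed

\begin{thebibliography}{99}

\bibitem{BR} G.~E. Brown and D.~G. Ravenhall, On the interaction of two electrons,
\emph{Proc. Roy. Soc. London A} \textbf{208} (1951), 552--559.

\bibitem{EPS} W.~D. Evans, P.~Perry and H.~Siedentop, The spectrum of relativistic
one--electron atoms according to Bethe and Salpeter,
\emph{Comm. Math. Phys.} \textbf{178} (1996), 733--746.

\bibitem{BE} A.~A. Balinsky and W.~D. Evans, Stability of one--electron molecules in the
Brown--Ravenhall model, \emph{Comm. Math. Phys.} \textbf{202} (1999), 481--500.

\bibitem{M08} S.~Morozov, Essential spectrum of multiparticle Brown--Ravenhall operators
in external field, \emph{Doc. Math.} \textbf{13} (2008), 51--79.

\bibitem{CT} J.~M. Combes and L.~Thomas, Asymptotic behaviour of eigenfunctions for
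multiparticle Schr\"odinger operators,
\emph{Comm. Math. Phys.} \textbf{34} (1973), 251--270.

\bibitem{Agmon} S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of
Second--Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{BHHV} J.-M. Barbaroux, M.~C. Hartig, D.~Hundertmark and S.~Vugalter,
Van der Waals--London interaction of atoms with pseudo--relativistic kinetic energy,
arXiv:1902.09222.

\bibitem{BM} V.~Bach and O.~Matte, Exponential decay of eigenfunctions of the
Bethe--Salpeter operator, \emph{Lett. Math. Phys.} \textbf{55} (2001), 53--62.

\bibitem{MS09} O.~Matte and E.~Stockmeyer, On the eigenfunctions of no--pair operators in
classical magnetic fields, \emph{Integral Equations Operator Theory} \textbf{65} (2009),
255--283; arXiv:0810.4897.

\bibitem{MS10} O.~Matte and E.~Stockmeyer, Spectral theory of no--pair Hamiltonians,
\emph{Rev. Math. Phys.} \textbf{22} (2010), 1--53.

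\bibitem{KM} M.~K\"onenberg and O.~Matte, Ground states of semi--relativistic
Pauli--Fierz and no--pair Hamiltonians in QED at critical Coulomb coupling,
arXiv:1106.1393.

\bibitem{M09} S.~Morozov, Exponential decay of eigenfunctions of Brown--Ravenhall
operators, arXiv:0903.5276 (2009).

\bibitem{Thaller} B.~Thaller, \emph{The Dirac Equation}, Springer, 1992.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{Herbst} I.~W. Herbst, Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$,
\emph{Comm. Math. Phys.} \textbf{53} (1977), 285--294.

\end{thebibliography}

\end{document}
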